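\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[An Elementary Bound on Periodic Trees]{An Elementary Bound for
Periodic Jacobi Matrices on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avni, Breuer and Simon that the
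singular continuous spectrum of a periodic Jacobi matrix on a tree is empty.
The theory of algebraic functions is replaced by one explicit inequality,
which bounds the Green's functions away from a finite set of energies.
Algebraicity of the Green's and $m$-functions, the starting point of the
earlier proof, is recovered afterwards from the same inequality.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

The spectral type of a periodic Jacobi matrix on $\bbZ$ is determined by
Floquet theory. That tool is lost when $\bbZ$ is replaced by the universal
cover of a general finite graph, and eigenvalues can then occur
\cite{AomotoPoint}. Avni, Breuer and Simon \cite[Theorem 6.7]{ABS} proved, as
the main result of their paper, that singular continuous spectrum still
cannot. Our purpose is to give a simpler proof of their theorem, for every
finite connected graph and all Jacobi parameters.

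The proofs we know of in this generality all rest on the Green's functions
being algebraic. In \cite{ABS}, Schur complements give a polynomial system for
the $m$-functions, the implicit function theorem identifies the relevant
solution at infinity, and a Jacobian criterion from field theory shows that it
is algebraic. The structure theory of algebraic functions then controls the
boundary values. Algebraicity has a long history, for which see Aomoto
\cite{AomotoEqn, AomotoPoint}, Keller--Lenz--Warzel \cite{KLW1, KLW2} and the
references in \cite{BBGSS}. It is also the route taken in later work. Banks et
al.\ \cite{BBGSS}, who simplified the proofs of gap labeling and of Aomoto's
index theorem, quote it for the absence of singular continuous spectrum, and
Huang--Su--Xu \cite{HSX} use algebraicity and Puiseux series to obtain the
corresponding result for non-symmetric vector Dyson equations.

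To exclude singular spectrum on an interval, however, an upper bound on the
Green's functions is enough. We get one in three steps.

(1) \emph{Two equations}. The matrix elements of the resolvent obey a linear
equation at each vertex and a quadratic equation at each edge. These are
Aomoto's equations \cite{AomotoEqn} in polynomial form.

(2) \emph{Square roots}. Write the diagonal elements as $G_v=\psi_v^2$. By the
quadratic equation, the element on an edge from $u$ to $v$ is
$\pm\psi_u\psi_v$, up to a bounded error.

(3) \emph{A finite matrix}. The linear equation now makes the large entries of
$\psi$ an approximate eigenvector of one of finitely many real symmetric
matrices. So $G_v(z)$ can be large only when $z$ is near one of their
eigenvalues.

The closest earlier work is that of Watanabe \cite{Wat}. He studies the
algebraic curve defined by the equations in (1) and locates its poles among
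the eigenvalues of the matrices in (3). Thus neither the equations nor the
exceptional set is new. The contribution of this paper is the direct estimate
in (2)--(3) and its use in place of algebraicity. The resulting proof needs
nothing deeper than the spectral theorem and Fatou's lemma.

Section \ref{s2} fixes notation and derives the two equations. Section
\ref{s3} proves the bound and the theorem. The rest of the paper is not needed
for that proof: Section \ref{s4} deduces algebraicity from the bound, and
Section \ref{s5} illustrates the exceptional set.

\section{Definitions and Equations for $G$} \label{s2}

Let $\calG$ be a finite connected graph with vertex set $V$, and let $p=\#V$.
Self-loops and multiple edges are permitted, and so are leaves. Each edge,
including each self-loop, has two orientations. We write $E_v$ for the set of
oriented edges starting at $v$, and $t(e)$ for the vertex at which $e$ ends.
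The \emph{Jacobi parameters} are numbers $b_v\in\bbR$, one for each vertex,
and $a_e>0$, one for each unoriented edge.

Let $\calT$ be the universal covering tree of $\calG$, and give each vertex
and edge of $\calT$ the parameter of its image in $\calG$. The associated
\emph{periodic Jacobi matrix} is the bounded self-adjoint operator
\begin{equation}\label{2.1}
  (H\varphi)_x=b_x\varphi_x+\sum_{y\sim x}a_{xy}\varphi_y
\end{equation}
on $\ell^2(\calT)$. For $z\notin\spec(H)$, let $R=(H-z)^{-1}$ and
$R_{xy}=\jap{\delta_x,R\delta_y}$. Define
\begin{equation}\label{2.2}
  G_v(z)=R_{xx},\qquad h_e(z)=a_eR_{xy},
\end{equation}
where in the first formula $x$ is a lift of $v$, and in the second $(x,y)$ is
a lift of the oriented edge $e$. The choice of lift is immaterial, because
deck transformations commute with $H$ and act transitively on the lifts. Since
$H$ is real and symmetric, $R_{xy}=R_{yx}$, so $h_e$ does not depend on the
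orientation of $e$.

\begin{proposition} \label{P2.1}
For every vertex $v$,
\begin{equation}\label{2.3}
  (b_v-z)G_v+\sum_{e\in E_v}h_e=1,
\end{equation}
and for every edge $e$, with ends $u$ and $v$,
\begin{equation}\label{2.4}
  h_e^2-h_e=a_e^2G_uG_v.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{2.3} is the diagonal element of $(H-z)R=1$ at a lift of $v$.

For \eqref{2.4}, let $(x,y)$ be a lift of $e$. Deleting this edge splits the
tree in two. Let $\chi$ be multiplication by the characteristic function of
the part containing $x$. The only non-zero matrix elements of $H\chi-\chi H$
are $a_e$ in position $(y,x)$ and $-a_e$ in position $(x,y)$. Hence the
$(x,y)$ element of the identity $\chi R-R\chi=R(H\chi-\chi H)R$ reads
\[
  R_{xy}=a_e\bigl(R_{xy}^2-R_{xx}R_{yy}\bigr).
\]
Multiplying by $a_e$ gives \eqref{2.4}.
\end{proof}

\begin{remark}
Solving \eqref{2.4} for $h_e$ and substituting in \eqref{2.3} gives the
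equations of Aomoto \cite{AomotoEqn}, which Garza-Vargas--Kulkarni \cite{GVK}
rederived using free probability. The polynomial form is
\cite[(1.1)]{Wat}, where $f_e=-h_e$.
\end{remark}

\section{A Bound on $G$ and the Absence of SC Spectrum} \label{s3}

A \emph{signing}, $s$, is a choice of $s_e=\pm1$ for each unoriented edge of
$\calG$. It determines a real symmetric $p\times p$ matrix, $J^s$, by
\begin{equation}\label{3.1}
  (J^s\psi)_v=b_v\psi_v+\sum_{e\in E_v}s_ea_e\psi_{t(e)}.
\end{equation}
For non-empty $S\subseteq V$, let $J^s_S$ be the submatrix with rows and
columns in $S$. Set
\begin{equation}\label{3.2}
  F=\bigcup_{s,S}\spec(J^s_S),\qquad
  K=1+\max_{v\in V}\sum_{e\in E_v}(1+a_e).
\end{equation}
Then $F$ is a finite subset of $\bbR$.

\begin{theorem} \label{T3.1}
Let $z\in\bbC\setminus F$. Any complex numbers $G_v$ and $h_e$, indexed by the
vertices and unoriented edges of $\calG$, which obey \eqref{2.3} and
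\eqref{2.4} also obey
\begin{equation}\label{3.3}
  |G_v|\le\max\left(1,\frac{pK^2}{\dist(z,F)^2}\right),\qquad v\in V.
\end{equation}
\end{theorem}

\begin{proof}
For each $v$, pick $\psi_v\in\bbC$ with $\psi_v^2=G_v$. Then \eqref{2.4}
becomes
\[
  \bigl(h_e-\tfrac12-a_e\psi_u\psi_v\bigr)
  \bigl(h_e-\tfrac12+a_e\psi_u\psi_v\bigr)=\tfrac14.
\]
One of the two factors has absolute value at most $\tfrac12$, so there is a
signing $s$ with
\begin{equation}\label{3.4}
  |h_e-s_ea_e\psi_u\psi_v|\le1
\end{equation}
on every edge. Inserting this in \eqref{2.3} yields
\begin{equation}\label{3.5}
  |\psi_v|\,\bigl|\bigl((J^s-z)\psi\bigr)_v\bigr|\le1+\#E_v.
\end{equation}

Let $S=\{v:|\psi_v|>1\}$. The bound \eqref{3.3} is trivial for $v\notin S$, so
we may suppose that $S\ne\emptyset$. Let $\varphi$ be the restriction of
$\psi$ to $S$. For $v\in S$ we can drop the factor $|\psi_v|$ from
\eqref{3.5}, and each term of \eqref{3.1} with $t(e)\notin S$ has absolute
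value at most $a_e$. Therefore
\[
  \bigl|\bigl((J^s_S-z)\varphi\bigr)_v\bigr|
  \le1+\#E_v+\sum_{e\in E_v}a_e\le K,\qquad v\in S.
\]
Since $J^s_S$ is self-adjoint and its eigenvalues lie in $F$,
\[
  \dist(z,F)^2\sum_{v\in S}|G_v|=\dist(z,F)^2\norm{\varphi}^2
  \le\norm{(J^s_S-z)\varphi}^2\le pK^2. \qedhere
\]
\end{proof}

\begin{remarks}
1. The argument takes place at a single value of $z$. The choices of $\psi$,
$s$ and $S$ may vary with $z$ in any manner, since $F$ and $K$ do not depend
on them. In particular, no branch of a square root has to be followed.

2. Watanabe \cite[Theorem 3(b)]{Wat} shows that an analytic continuation of
$G_v$ can be unbounded near a finite point only if that point is an eigenvalue
of some $J^s_S$. That theorem is stated for generic parameters on loopless
graphs with at least two independent cycles; see also the compactness
criterion for positive solutions in \cite[Theorem 4(b)]{Wat}. One can regard
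\eqref{3.3} as a quantitative form of his statement, valid for all graphs and
parameters.
\end{remarks}

The theorem of Avni, Breuer and Simon follows at once.

\begin{theorem} \label{T3.2}
Let $H$ be any periodic Jacobi matrix on a tree. Its spectrum is purely
absolutely continuous outside the finite set $F$. In particular, the singular
continuous spectrum of $H$ is empty.
\end{theorem}

\begin{proof}
Let $x\in\calT$ be a lift of $v$ and let $\mu_x$ be the spectral measure of
$\delta_x$, so that
\[
  \Im G_v(\lambda+i\varepsilon)
  =\int\frac{\varepsilon\,d\mu_x(\tau)}{(\tau-\lambda)^2+\varepsilon^2}.
\]
Let $I$ be a compact interval disjoint from $F$. By Proposition \ref{P2.1} and
Theorem \ref{T3.1}, there is an $M<\infty$ with
$|G_v(\lambda+i\varepsilon)|\le M$ for all $\lambda\in I$ and $\varepsilon>0$.
For $(\alpha,\beta)\subset I$, Fubini's theorem and Fatou's lemma give
\[
  \pi\mu_x\bigl((\alpha,\beta)\bigr)
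  \le\liminf_{\varepsilon\downarrow0}
  \int_\alpha^\beta\Im G_v(\lambda+i\varepsilon)\,d\lambda
  \le M(\beta-\alpha).
\]
Thus every $\mu_x$ is absolutely continuous on $\bbR\setminus F$. As the
$\delta_x$ form a basis, the spectral projection of $H$ vanishes on every
Borel subset of $\bbR\setminus F$ of Lebesgue measure zero. The singular part
of any spectral measure of $H$ is therefore carried by the finite set $F$, and
so is pure point.
\end{proof}

\begin{remarks}
1. The passage from a bounded Green's function to absolute continuity is
standard. Keller--Lenz--Warzel \cite{KLW1} use it for a class of trees of
finite cone type in which each vertex has a forward neighbor of its own type.
Under that hypothesis, a bound can be read off from the recursion for the
$m$-functions.

2. The theorem also shows that $H$ has finitely many eigenvalues, all in $F$.
Much more precise information on the point spectrum is in Aomoto
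\cite{AomotoPoint} and Banks--Garza-Vargas--Mukherjee \cite{BGM}.
\end{remarks}

\section{Algebraicity of $G$ and $m$} \label{s4}

Theorem \ref{T3.1} applies to all solutions of \eqref{2.3}--\eqref{2.4}, not
only to the one given by the resolvent. For this reason it also yields
\cite[Theorem 6.6]{ABS}, the result we have bypassed. Here, and only here, we
use a general fact from elimination theory, Chevalley's theorem
\cite[Theorem 3.16]{Harris}: \emph{if $X\subseteq\bbC^n$ is the common zero
set of a family of polynomials, then its image under a coordinate projection
is a finite union of sets of the form}
\begin{equation}\label{4.1}
  \{P_1=\dots=P_r=0,\ Q\ne0\},
\end{equation}
\emph{where $r\ge0$ and $P_1,\dots,P_r,Q$ are non-zero polynomials.}

Let $[A,B]$ be the convex hull of $\spec(H)$ and let
$\Omega=\bbC\setminus[A,B]$. Given a lift $(x,y)$ of an oriented edge $e$,
delete it from $\calT$ and let $H_e$ be the compression of $H$ to the part
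containing $y$. Then $\spec(H_e)\subseteq[A,B]$, and the \emph{$m$-function}
$m_e(z)=\jap{\delta_y,(H_e-z)^{-1}\delta_y}$ is analytic on $\Omega$.

\begin{theorem} \label{T4.1}
If $f$ is any of the functions $G_v$, $h_e$, $m_e$, there is a non-zero
polynomial $P$ with $P(z,f(z))=0$ on $\Omega$.
\end{theorem}

\begin{proof}
Let $X$ be the set of all complex solutions $(z,G,h)$ of
\eqref{2.3}--\eqref{2.4}. Fix $v$ and write the projection of $X$ to the
coordinates $(z,G_v)$ as a finite union of sets \eqref{4.1}. Suppose one of
them has $r=0$. Pick $z_0\notin F$ for which $Q(z_0,\cdot)$ is not identically
zero. Then all but finitely many complex numbers occur as the coordinate $G_v$
of a solution with $z=z_0$, contrary to \eqref{3.3}. So each of the sets has
$r\ge1$, and the product of their polynomials $P_1$ vanishes at $(z,G_v(z))$
for all $z\in\Omega$.

Let $L$ be the field of meromorphic functions on $\Omega$ generated over
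$\bbC(z)$ by all the $G_v$ and $h_e$. By what was just proved and
\eqref{2.4}, $L$ is a finite extension of $\bbC(z)$, so it remains to see that
$m_e\in L$. Let $e\in E_u$ have lift $(x,y)$, and let $\varphi$ be the
restriction of $R\delta_x$ to the part of the tree on which $H_e$ acts. Then
$(H_e-z)\varphi=-a_eR_{xx}\delta_y$, so $R_{yx}=-a_em_eR_{xx}$. Since $G_u$ is
not identically zero, $m_e=-h_e/(a_e^2G_u)\in L$.
\end{proof}

\begin{remark}
The other assertions of \cite[Theorem 6.6]{ABS}, namely continuation to a
finite sheeted Riemann surface and locally uniform boundary values off a
finite subset of $\bbR$, are general properties of algebraic functions.
\end{remark}

\section{Two Simple Examples} \label{s5}

The definition of $F$ involves both signings and subsets. Neither can be left
out of Theorem \ref{T3.1}.

\begin{example}[Signings] \label{E5.1}
Let $\calG$ be one vertex with one self-loop, with $a=1$ and $b=0$. Then $H$
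is the free Jacobi matrix on $\bbZ$ and $G(z)^2=1/(z^2-4)$. The two signings
give the $1\times1$ matrices $2$ and $-2$. So $F=\{-2,2\}$ is exactly the set
where $G$ blows up, and the point $-2$ comes only from the negative sign.
\end{example}

\begin{example}[Subsets] \label{E5.2}
Let $\calG$ consist of two vertices, with potentials $b>0$ and $-b$, joined by
three edges with $a=1$. The eigenvalues of the full matrices $J^s$ are
$\pm\sqrt{b^2+1}$ and $\pm\sqrt{b^2+9}$. The Green's functions, $G_\pm$, are
computed in \cite[Section 7]{ABS}, and $|G_\pm(z)|$ grows like
$|z\mp b|^{-1/2}$ as $z\to\pm b$. These two points enter $F$ only through the
sets $S$ with a single vertex.
\end{example}

\begin{thebibliography}{99}

\bibitem{AomotoEqn} K.~Aomoto, \emph{Algebraic equations for Green kernel on a
tree}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{64} (1988), 123--125.

\bibitem{AomotoPoint} K.~Aomoto, \emph{Point spectrum on a quasi homogeneous
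tree}, Pacific J. Math. \textbf{147} (1991), 231--242.

\bibitem{ABS} N.~Avni, J.~Breuer and B.~Simon, \emph{Periodic Jacobi matrices
on trees}, Adv. Math. \textbf{370} (2020), 107241; arXiv:1911.02612.

\bibitem{BBGSS} J.~Banks, J.~Breuer, J.~Garza-Vargas, E.~Seelig and B.~Simon,
\emph{A useful formula for periodic Jacobi matrices on trees}, Proc. Natl.
Acad. Sci. USA \textbf{121} (2024); arXiv:2309.00437.

\bibitem{BGM} J.~Banks, J.~Garza-Vargas and S.~Mukherjee, \emph{Point spectrum
of periodic operators on universal covering trees}, Int. Math. Res. Not.
(2022); arXiv:2008.03318.

\bibitem{GVK} J.~Garza-Vargas and A.~Kulkarni, \emph{Spectra of infinite
graphs via freeness with amalgamation}, arXiv:1912.10137.

\bibitem{Harris} J.~Harris, \emph{Algebraic Geometry: A First Course},
Graduate Texts in Mathematics \textbf{133}, Springer, New York, 1992.

\bibitem{HSX} J.~Huang, Z.~Su and R.~Xu, \emph{Non-symmetric vector Dyson
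equations}, arXiv:2607.16333.

\bibitem{KLW1} M.~Keller, D.~Lenz and S.~Warzel, \emph{On the spectral theory
of trees with finite cone type}, Israel J. Math. \textbf{194} (2013),
107--135.

\bibitem{KLW2} M.~Keller, D.~Lenz and S.~Warzel, \emph{An invitation to trees
of finite cone type: random and deterministic operators}, Markov Process.
Related Fields \textbf{21} (2015), 557--574.

\bibitem{Wat} Y.~Watanabe, \emph{Gaussian belief propagation and periodic
Jacobi matrices on trees: spectral curve, antibound poles, and fixed points},
arXiv:2611.29381.

\end{thebibliography}

\end{document}
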